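\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trop}{trop}
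\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title[Potential degeneracy of cyclic covers of projective space]{A cluster criterion for potential degeneracy of cyclic covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a cyclic cover of $\proj^n$ of prime degree $p$, branched along hyperplanes in general position, over a discretely valued field of characteristic different from $p$. Call $Y$ potentially degenerate if the top Betti number of its Berkovich analytification equals its geometric genus. For every $n$ and every residue characteristic, including $p$, we give a necessary and sufficient condition for this in terms of the valuations of the maximal minors of the arrangement. The case $n=1$ is Yelton's cluster criterion for superelliptic curves. For $2n+2$ hyperplanes the criterion becomes a normal form for the equation of $Y$. We also show that, for $n \geq 2$, degeneracy need not come from a pairing of the hyperplanes.
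\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue field $k$ is algebraically closed. Let $\CK$ be the completion of an algebraic closure $\bar K$, with valuation $v : \CK^\times \to \qq$. Fix a prime $p \neq \operatorname{char} K$ and put
\[
\rho = \frac{p\,v(p)}{p-1}.
\]
We are in the \emph{wild} case if $\rho>0$, and in the \emph{tame} case otherwise. Yelton \cite{Y1} has shown that the cluster data of the branch points decide whether a $p$-cyclic cover of the line becomes a Mumford curve over a finite extension of $K$. Our aim is to remove the restriction on the dimension.

Let $n\geq1$ and $\BB=\{1,\dots,N\}$, where $N\geq n+2$. Let $\ell_i$, for $i\in\BB$, be linear forms on $\proj^n_{\bar K}$, any $n+1$ of which are independent. We study the normal cover $\phi:Y\to\proj^n$ given by
\begin{equation}\label{eq cover}
y^p=f=\prod_{i\in\BB}\ell_i^{m_i},\qquad 1\leq m_i\leq p-1,\qquad p \mid \deg f.
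\end{equation}
For $1\leq c\leq p-1$, put $y_c=y^c/\prod_i\ell_i^{\lfloor cm_i/p\rfloor}$. Its degree $d_c$ is the sum of the fractional parts of the numbers $cm_i/p$. We have $\phi_*\OO_Y=\OO\oplus\bigoplus_c\OO(-d_c)y_c$ (see \cite[\S3]{EV}), so the geometric genus of $Y$ is
\[
p_g=\dim H^n(Y,\OO_Y)=\sum_{c=1}^{p-1}\binom{d_c-1}{n}.
\]

\begin{dfn}
Let $b_n$ be the $n$th rational Betti number of the topological space $Y^{\an}$ underlying the Berkovich analytification of $Y$ over $\CK$. We say that $Y$ is \emph{potentially degenerate} if $b_n=p_g$.
\end{dfn}

\begin{rmk}
For a curve, $b_1$ is the toric rank of a semistable model, so this is the notion used in \cite{Y1}. For a K3 surface with a Kulikov model, it singles out Type III. Over local fields, the cohomology of the Berkovich space is the weight zero part of $\ell$-adic cohomology \cite{Be2}.
\end{rmk}

By the \emph{cluster data} of the arrangement we mean the numbers $v(\det B)$. Here $B\subset\BB$ runs over the subsets with $n+1$ elements, and $\det B$ is the determinant of the corresponding forms. For $\eta\in\rr^N/\rr(1,\dots,1)$, the \emph{bases at $\eta$} are the sets $B$ which minimize
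\[
\mu_\eta(B)=v(\det B)-\sum_{i\in B}\eta_i .
\]
The \emph{tropical linear space} $\Sigma$ consists of those $\eta$ at which every $i\in\BB$ belongs to a basis. It is a polyhedral complex of dimension $n$, and we give it the metric $\dist(\xi,\eta)=\max_i(\xi_i-\eta_i)-\min_i(\xi_i-\eta_i)$. For $\eta\in\Sigma$ and $i\neq j$, put
\[
\delta_\eta(i,j)=\min_{B\ni i,j}\mu_\eta(B)-\min_B\mu_\eta(B),\qquad \delta_\eta(i,i)=\infty .
\]
For $t\geq0$, the relation $\delta_\eta(i,j)>t$ is an equivalence relation on $\BB$. Its classes are the \emph{$t$-clusters at $\eta$}, and the $0$-clusters are simply called \emph{clusters}.

A set $P\subseteq\BB$ is \emph{balanced} if $p$ divides $m(P):=\sum_{i\in P}m_i$. Let $\Sigma^*\subseteq\Sigma$ be the set of points at which some cluster is unbalanced, and let $\Sigma^\circ$ be its complement. Let $\Sigma^*_t$ be the closed neighborhood of $\Sigma^*$ of radius $t$ in $\Sigma$, and set
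\[
\beta_t=\dim\widetilde H^{n-1}(\Sigma^*_t,\ff_p).
\]

\begin{thm}\label{thm main}
For a cover $Y$ as in \eqref{eq cover}, the following are equivalent.
\begin{enumerate}[(a)]
\item The variety $Y$ is potentially degenerate.
\item We have $(p-1)\beta_\rho=p_g$.
\item The two properties below hold.
\begin{enumerate}[(i)]
\item We have $(p-1)\beta_0=p_g$.
\item For every $\eta\in\Sigma^\circ$, every basis at $\eta$ has an element whose $\rho$-cluster is balanced.
\end{enumerate}
\end{enumerate}
In particular, potential degeneracy depends only on $p$, $v(p)$, the multiplicities and the cluster data.
\end{thm}

We will see that $\beta_0=\sum_\tau(-1)^{n-\dim\tau}$, where $\tau$ runs over the cells of $\Sigma^\circ$. Property (i) is therefore a count of cells. Property (ii), which is automatic in the tame case, amounts to finitely many linear programs.

\begin{rmk}\label{rmk curves}
Suppose that $n=1$. Then $\Sigma$ is the convex hull of the branch points in the Berkovich line, with its ends removed. The clusters at $\eta$ are the sets of branch points lying in the various directions from $\eta$, and $\delta_\eta(i,j)$ is the distance from $\eta$ to the path joining $i$ and $j$.

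A point of $\Sigma^*$ has at least two unbalanced directions, so each component of $\Sigma^*$ ends in at least two branch points. Since $p_g=\frac12(p-1)(N-2)$, condition (b) says that $\Sigma^*_\rho$ has $N/2$ components. This happens exactly when the branch points fall into pairs, with multiplicities adding up to $p$, whose connecting paths have disjoint neighborhoods of radius $\rho$. We thus recover \cite[Theorem 1.3]{Y1}.
\end{rmk}

The pairing condition has a direct analogue in higher dimension. We say that the arrangement is \emph{clustered in $\rho$-separated pairs} if $\BB$ is a disjoint union of pairs $\{i_a,j_a\}$, $0\leq a\leq h$, with $m_{i_a}+m_{j_a}=p$, such that no point of $\Sigma$ lies in $n+1$ of the tubes $\{\eta:\delta_\eta(i_a,j_a)\leq\rho\}$.

\begin{thm}\label{thm pairs}
\leavevmode
\begin{enumerate}[(a)]
\item If the arrangement is clustered in $\rho$-separated pairs, then $Y$ is potentially degenerate.
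\item If $N=2n+2$, the converse holds. In this case $Y$ is potentially degenerate if and only if, in suitable coordinates over $\bar K$, its equation is
\begin{equation}\label{eq normal form}
y^p=\prod_{a=0}^n x_a^{e_a}\Big(x_a+\sum_{b\neq a}c_{ab}x_b\Big)^{p-e_a},
\qquad 1\leq e_a\leq p-1,\quad v(c_{ab})>\rho .
\end{equation}
\item The converse of (a) fails for some double planes branched along eight lines.
\end{enumerate}
\end{thm}

For $p=2$, part (b) covers the K3 surfaces branched along six lines and their Calabi--Yau analogues in all dimensions. The threshold is then $v(c_{ab})>v(4)$.

\subsection{Comparison with earlier results}

The closest earlier result is the main theorem of \cite{Y1}, from which we take the constant $\rho$ and the idea of studying $\Sigma^*$. The necessity of its conditions goes back to van Steen \cite{vS} and Yelton \cite{Y2}. Bradley \cite{Br} treats cyclic covers of the line of other degrees, and Mikami \cite{Mi} treats Artin--Schreier covers. These works concern curves, and they rely on Mumford uniformization or on semistable reduction. We use neither tool, and we know of no earlier criterion for $n\geq2$ in the wild case. As in \cite{Y1}, we consider only covers of prime degree.

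It is well known that the complex $\Sigma$ governs degenerations of arrangements \cite{Al}, and the tame case of Theorem \ref{thm main} is close in spirit to the work of Hacking \cite{Ha} and of Helm and Katz \cite{HK}. The main difficulty is the wild case. There the number $b_n$ is \emph{not} determined by the cluster data, even for curves, as Fiore and Yelton found (see \cite[\S1.1]{Y1}).

Two of our tools have antecedents elsewhere. Proposition \ref{prop vanishing} is a Lefschetz theorem of the general kind studied in \cite{AB}. In \S\ref{sec forms} we use Bhatt's derived form \cite{Bh} of Andr\'e's direct summand theorem \cite{An} as a substitute for the Cartier operator, an idea suggested by the theory of test ideals in mixed characteristic \cite{MS}.

\subsection{Outline of the paper}

In \S\ref{sec clusters} we describe how clusters vary along $\Sigma$. In \S\ref{sec markings} we prove a vanishing theorem for certain subsets of $\Sigma$ and translate property (ii) into a statement about cycles. In \S\ref{sec split} we express $b_n$ in terms of the locus where $f$ is a $p$th power, which settles the tame case and the sufficiency of the criterion. In \S\ref{sec forms} we construct differential forms in the wild case in order to bound $\beta_0$ and to analyze the case of equality. Theorem \ref{thm main} is proved in \S\ref{sec proof}, and Theorem \ref{thm pairs} in \S\ref{sec pairs}.

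\section{Clusters and the tropical linear space}\label{sec clusters}

\subsection{Variation of clusters}

Let $U\subset\proj^n_{\CK}$ be the complement of the hyperplanes, and write $\one_G$ for the indicator vector of $G\subseteq\BB$. We use the following standard facts; see \cite[Theorem 2.1 and its proof]{DP} for (T1), \cite{Sp,AK} for (T2), and \cite{DS} for tropical convexity.

\begin{enumerate}[(T1)]
\item If $B$ is a basis at $\eta\in\Sigma$, the monomial valuation in the coordinates $(\ell_b)_{b\in B}$ with weights $\eta_b$ is independent of $B$ and takes the value $\eta_i$ on each $\ell_i$. We also denote it by $\eta$. This embeds $\Sigma$ in $U^{\an}$ as a continuous section of the proper map $\trop:U^{\an}\to\Sigma$. The points at which $B$ is a basis form the \emph{apartment} $A_B$, which the weights identify with $\rr^B/\rr\one_B$.

\item The bases at $\eta$ are the bases of the matroid of the initial forms of the $\ell_i$. The clusters are its flats of rank one. The \emph{cells}, on which this matroid is constant, are relatively open rational polyhedra. Each is parallel to the span of the indicator vectors of the connected components of its matroid. Near $\eta$, the space $\Sigma$ is the union of the simplicial cones $\eta+\sum_a\rr_{\geq0}\one_{G_a}$, where $G_1\subset\dots\subset G_n$ are flats of ranks $1,\dots,n$.

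\item The space $\Sigma$ is tropically convex, hence contractible. If $z\in\proj^n(\CK)$ and $\nu_j=v(\ell_j(z))\in\rr\cup\{\infty\}$, then the coordinatewise minimum $\min(\eta+s,\nu)$ lies in $\Sigma$ for all $\eta\in\Sigma$ and $s\in\rr$.
\end{enumerate}

By (T2), an $n$-cell has exactly $n+1$ clusters. An $(n-1)$-cell, or \emph{wall}, has a flat $Q$ of rank two made up of $r\geq3$ clusters $Q_1,\dots,Q_r$, together with $n-1$ further clusters. The $n$-cells adjacent to the wall are entered in the directions $\one_{Q_j}$, and in the $j$th one the clusters inside $Q$ are $Q_j$ and $Q\sm Q_j$.

We say that a collection of clusters \emph{spans} if its union contains a basis. For $t>0$, the \emph{closed $t$-clusters} are the classes of the relation $\delta_\eta(i,j)\geq t$. At the limit of a convergent sequence, $t$-clusters can only break up and closed $t$-clusters can only merge. We write $\xi\succeq_i\eta$ if $\xi_j-\xi_i\leq\eta_j-\eta_i$ for all $j$. One should think of $\xi$ as being closer than $\eta$ to the $i$th hyperplane.

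\begin{lemma}\label{lemma clusters}
Let $\eta,\xi\in\Sigma$.
\begin{enumerate}[(a)]
\item We have $\delta_\eta(i,j)=\sup_{c\in\CK}\eta(\ell_i-c\ell_j)-\eta_i$. Consequently, the relations above are equivalence relations, and $|\delta_\xi(i,j)-\delta_\eta(i,j)|\leq\dist(\xi,\eta)$ for $i\neq j$.
\item If $\xi\succeq_i\eta$, then $\delta_\xi(i,j)\leq\delta_\eta(i,j)$ for all $j$, and $\xi\succeq_j\eta$ for all $j$ in the cluster of $i$ at $\xi$.
\item There is a constant $c_0$, independent of $\eta$, such that $\{i\}$ is a cluster whenever $\eta_i>\min_j\eta_j+c_0$. In particular, $\Sigma^\circ$ is bounded.
\item Let $G$ be a flat at $\eta$, let $t>0$, and let $\xi=\eta+s\one_G$ with $s>0$ small. The clusters inside $G$ and the closed $t$-clusters outside $G$ are the same at $\xi$ as at $\eta$. The closed $t$-clusters at $\xi$ inside $G$ are unions of $t$-clusters at $\eta$.
\end{enumerate}
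\end{lemma}

\begin{proof}
Expand $\ell_i$ in a basis $B\ni j$. The supremum in (a) is attained by cancelling the $\ell_j$-term. The right-hand side is therefore $\eta(\ell_i\wedge\ell_j)-\eta_i-\eta_j$, for the induced valuation on the exterior algebra. By Cramer's rule it equals $\mu_\eta(B')-\mu_\eta(B)$ for some $B'\ni i,j$. It is at most this difference for every $B'\ni i,j$, since the valuation of a wedge product is at least the sum of the valuations. This proves the formula.

An inequality $\xi\leq\eta$ between representatives in $\rr^N$ extends to all linear forms, because $\xi$ is monomial in some of the $\ell_j$. This gives the rest of (a) and the first claim of (b). For the second claim, arrange that $\xi\leq\eta$ and $\xi_i=\eta_i$. If $\xi(\ell_i-c\ell_j)>\xi_i$, then the same holds for $\eta$, and so $\xi_j=\xi_i-v(c)=\eta_j$.

For (c), let $c_1$ be the largest difference of two of the numbers $v(\det B)$. If the cluster of $i$ contains some $j\neq i$, then a basis $B\ni j$ omits $i$. The minimality of $\mu_\eta(B)$ gives $\eta_i\leq\min_{b\in B}\eta_b+c_1$, and Cramer's rule gives $\eta_l\geq\min_{b\in B}\eta_b-c_1$ for all $l$. We may take $c_0=2c_1$. The last claim of (c) holds because singletons are unbalanced.

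In (d) we have $\xi\succeq_i\eta$ for $i\in G$ and $\eta\succeq_i\xi$ for $i\notin G$. The assertions follow from (b) and the continuity of $\delta$.
\end{proof}

\subsection{Cycles}

Until the end of \S\ref{sec markings}, cohomology has coefficients in $\ff_p$. Let $Z$ be the space of cellular $n$-cycles on $\Sigma$, with unbounded cells allowed. It is dual to $H^n_c(\Sigma)$. For a closed set $R\subseteq\Sigma$, the subspace $Z(R)$ of cycles supported in $R$ is dual to the quotient $H^n_c(R)$. We order each $B$, so that the apartment $A_B$ is oriented and defines a cycle $[A_B]$.

\begin{lemma}\label{lemma cycles}
\leavevmode
\begin{enumerate}[(a)]
\item The cycles $[A_B]$ generate $Z$.
\item Let $\theta\in Z$, let $\eta\in\supp\theta$, and let $F\neq\BB$ be a flat at $\eta$. There is a cluster $G$ disjoint from $F$ such that $\eta+s\one_G\in\supp\theta$ for small $s>0$.
\end{enumerate}
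\end{lemma}

\begin{proof}
(a) Call an $n$-cell \emph{outer} if all of its clusters not containing $1$ are singletons. An outer cell lies in exactly one apartment $A_B$ with $1\in B$, and distinct outer cells give distinct $B$. It therefore suffices to show that every nonzero cycle involves an outer cell.

Among the $n$-cells in its support, choose $\sigma$ so that the cluster $P\ni1$ is largest. If a ray in the direction $-\one_P$ left $\sigma$, then $\sigma$ would have a wall at which $P$ is one of the $Q_j$. The cycle involves a second cell at that wall, in which the cluster of $1$ is some $Q\sm Q_{j'}\supsetneq P$. This is impossible. The ray thus stays in $\sigma$, and $\sigma$ is outer by Lemma \ref{lemma clusters}(c).

(b) Near $\eta$, write $\theta$ as a combination of the cones in (T2), and set $G_{n+1}=\BB$. Among the flags which occur, choose one for which the least $a$ with $G_a\not\subseteq F$ is smallest. If $a>1$, then $G_{a-1}=G_a\cap F$. As $\theta$ is a cycle, a second flag occurs which differs only in $G_{a-1}$, and this flag has a smaller value of $a$. Hence $a=1$, and we take $G=G_1$.
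\end{proof}

\section{Markings and a vanishing theorem}\label{sec markings}

We need to treat several subsets of $\Sigma$ at once, so we isolate the properties that they share.

\begin{dfn}
A \emph{marking} is a choice, at each point of $\Sigma$, of some of the clusters, subject to two conditions.
\begin{enumerate}[(M1)]
\item If $P$ is a marked cluster at every point of a sequence converging to $\eta$, then $P$ contains a marked cluster at $\eta$.
\item If $P$ is marked at $\eta$, if $\xi\succeq_i\eta$ for some $i\in P$, and if $P$ is a cluster at $\xi$, then $P$ is marked at $\xi$.
\end{enumerate}
Its \emph{support} is the closed set of points having a marked cluster. The marking is \emph{proper} if there is a constant $c$ such that $\eta_i\geq\max_j\eta_j-c$ whenever $i$ lies in a marked cluster at $\eta$.
\end{dfn}

The set of points at which the marked clusters span is closed. Indeed, an element of a basis may be replaced by any other element of its cluster, and a basis along a sequence remains a basis at the limit.

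\begin{ex}
Call a cluster \emph{$t$-heavy} if it contains an unbalanced $t$-cluster. By Lemma \ref{lemma clusters}(a)(b), the $t$-heavy clusters form a marking. Its support is $\Sigma^*_t$. Indeed, if $\dist(\xi,\eta)\leq t$, then the clusters at $\xi$ are unions of $t$-clusters at $\eta$. Conversely, raising the weight of $i$ by $t$, in an apartment whose basis contains $i$, turns the $t$-cluster of $i$ into a cluster.
\end{ex}

\begin{prop}\label{prop vanishing}
If $R$ is the support of a proper marking, then $H^q_c(R)=0$ for $q<n$.
\end{prop}

\begin{proof}
For $P\subseteq\BB$, let $R_P$ be the closed set of points at which $P$ contains a marked cluster. For a family $\II$ of subsets of $\BB$, let $X_\II$ be the set of points at which every member of $\II$ is itself a marked cluster. It is locally closed, since $X_{\{P\}}=R_P\sm\bigcup_{P'\subsetneq P}R_{P'}$.

We first show that $X=X_\II$ satisfies $H^*_c(X)=0$ when $1\leq\#\II\leq n$. Choose an element $i_P$ of each $P\in\II$, and a point $z\in\proj^n(\CK)$ at which all the $\ell_{i_P}$ vanish. With $\nu$ as in (T3), normalize each $\eta$ by $\max_j(\eta_j-\nu_j)=0$, and put
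\begin{equation}\label{eq flow}
h_s(\eta)=\min(\eta+s,\nu)\qquad(s\geq0).
\end{equation}
Then $h_0$ is the identity, and $h_{s'}(\eta)\succeq_{i_P}h_s(\eta)$ for $s'\geq s$. The cluster of $i_P$ can therefore only shrink as $s$ grows. By (M2), the set
\[
W=\{(\eta,s)\in X\times[0,\infty):h_s(\eta)\in X\}
\]
is defined by the open condition that each $P\in\II$ lies within one cluster at $h_s(\eta)$. Its fibers over $X$ are half-open intervals, so $H^*_c(W)=0$.

The identity of $X$ is the closed embedding at $s=0$ followed by $h:W\to X$, so it is enough to check that $h$ is proper. Suppose that $h_s(\eta)$ ranges over a compact subset of $X$. One of its coordinates equals a finite $\nu_j$, so all of them are bounded. The properness of the marking bounds $\eta_{i_P}$ from below. Hence $s$ is bounded, and so is $\eta$. At a limit point $(\eta,s)$ we have $\eta\in R_P$, and the cluster of $i_P$ at $\eta$ contains its cluster at $h_s(\eta)$, which is $P$. It follows that $\eta\in X$, as required.

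Now let $\DD$ be a family of nonempty subsets of $\BB$ which is closed under passing to nonempty subsets, and put $R_\DD=\bigcup_{P\in\DD}R_P$. We prove by induction on $\#\DD$ that, for every $\II$,
\[
H^q_c(X_\II\cap R_\DD)=0\qquad\text{for }q<n-\#\II .
\]
We may assume that $\#\II<n$ and $\DD\neq\varnothing$. Take $P\in\DD$ maximal, and put $\DD'=\DD\sm\{P\}$ and $\II'=\II\cup\{P\}$. The complement of $X_\II\cap R_{\DD'}$ in $X_\II\cap R_\DD$ is $X_{\II'}\sm R_{\DD'}$. By the first step,
\[
H^q_c(X_{\II'}\sm R_{\DD'})\cong H^{q-1}_c(X_{\II'}\cap R_{\DD'}),
\]
which vanishes for $q<n-\#\II$ by induction. The long exact sequence completes the induction. The proposition is the case where $\II$ is empty and $\DD$ consists of all nonempty subsets.
\end{proof}

\begin{cor}\label{cor complement}
Let $R$ be the support of a marking in which all singleton clusters are marked. Then $H^q_c(\Sigma\sm R)=0$ for $q\neq n$, and $\dim H^n_c(\Sigma\sm R)=\dim Z/Z(R)$. In particular, $\beta_t=\dim Z/Z(\Sigma^*_t)$.
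\end{cor}

\begin{proof}
Keep only those marked clusters all of whose elements satisfy $\eta_i\geq\max_j\eta_j-c_0$. This is a proper marking. It has the same support: if $\max\eta-\min\eta\leq c_0$ nothing is discarded, and otherwise an index maximizing $\eta_i$ is a singleton cluster. Thus $H^q_c(R)=0$ for $q<n$. Marking all clusters gives the same vanishing for $\Sigma$, and the first two claims follow from the long exact sequence. Finally, $\Sigma$ is contractible and $\Sigma\sm\Sigma^*_t$ is bounded, so $H^n_c(\Sigma\sm\Sigma^*_t)=\widetilde H^{n-1}(\Sigma^*_t)$.
\end{proof}

Taking the Euler characteristic of $\Sigma^\circ$ gives the formula for $\beta_0$ stated in the introduction.

\begin{prop}\label{prop extension}
Consider a marking with support $R$. Let $B$ be a basis at $\eta$ all of whose elements lie in marked clusters. Then some $\theta\in Z(R)$ agrees with $[A_B]$ near $\eta$.
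\end{prop}

\begin{proof}
At each $\xi$, keep those marked clusters $P$ for which $\xi\succeq_i\eta$ for all $i\in P$. This is a proper marking, with some support $R'\subseteq R$. Let $O$ be a small open ball around $\eta$. Discarding all marks at points of $O$ gives another proper marking, because $\xi'\succeq_i\xi\succeq_i\eta$ implies $\dist(\xi',\eta)\geq\dist(\xi,\eta)$. Hence $H^{n-1}_c(R'\sm O)=0$, and $H^n_c(R'\cap O)\to H^n_c(R')$ is injective. Dually, every $n$-cycle on $R'\cap O$ extends to $R'$.

It remains to see that $A_B\cap O\subseteq R'$. Given $\xi\in A_B\cap O$, choose $b\in B$ maximizing $\xi_b-\eta_b$. Then $\xi\succeq_b\eta$, so the cluster of $b$ is the same at $\xi$ as at $\eta$ when $O$ is small. It is marked by (M2).
\end{proof}

\begin{prop}\label{prop separation}
Property (ii) of Theorem \ref{thm main} holds if and only if $Z(\Sigma^*_\rho)=Z(\Sigma^*)$, that is, if and only if $\beta_\rho=\beta_0$.
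\end{prop}

\begin{proof}
We may assume that $\rho>0$. Property (ii) says that the $\rho$-heavy clusters span at no point of $\Sigma^\circ$. If it fails, Proposition \ref{prop extension} yields a cycle in $Z(\Sigma^*_\rho)\sm Z(\Sigma^*)$.

Conversely, suppose that (ii) holds and that $\theta$ is such a cycle. For small $\eps\in(0,\rho)$, the set $A$ of points of $\supp\theta$ at which all closed $\eps$-clusters are balanced is a nonempty compact subset of $\Sigma^\circ$. The subsets of $A$ on which the $t$-heavy clusters span are closed, and they decrease to the empty set as $t$ decreases to $\rho$. We may thus fix $t>\rho$ such that the $t$-heavy clusters span nowhere on $A$.

Since $A\subseteq\Sigma^*_\rho$, each point of $A$ has an unbalanced closed $t$-cluster. Choose a point of $A$ at which their number is least and, subject to this, their total size is greatest. Call them $C_1,\dots,C_r$. Closed $t$-clusters can only merge in a limit, so these two extremal conditions imply that the set $A'\subseteq A$ of points whose unbalanced closed $t$-clusters are exactly $C_1,\dots,C_r$ is closed.

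Fix $i\in C_1$, and let $\eta$ maximize $\sum_j(\eta_j-\eta_i)$ on $A'$. Lemma \ref{lemma cycles}(b) gives a cluster $G$ which is not $t$-heavy and for which $\eta+s\one_G\in\supp\theta$ for small $s$. By Lemma \ref{lemma clusters}(d), this point lies in $A'$. As $i\notin G$, this contradicts the maximality.
\end{proof}

\section{The split locus and the Betti numbers of the cover}\label{sec split}

Call $z\in U^{\an}$ \emph{split} if $f/\ell_1^{\deg f}$ is a $p$th power in the completed residue field $\mathcal H(z)$. Split points have $p$ preimages in $Y^{\an}$, and all other points of $\proj^{n,\an}$ have one. Recall that the binomial series $(1+T)^{1/p}$ converges on the disc $v(T)\geq s$ exactly when $s>\rho$. It follows that the set where an invertible function is a $p$th power is open, and that $\phi$ is a covering map over the split points.

\subsection{Split clusters}

The first lemma is a factorization of Birkhoff type. Let $L$ be a complete extension of $\CK$ with countable value group. Call a monomial valuation $\xi$ on $L(u_1,\dots,u_n)$ \emph{generic} if its weights are linearly independent over $\qq$ modulo the span of $v(L^\times)$. Then $\mathcal H(\xi)$ consists of the Laurent series which converge at $\xi$, and each nonzero one has a unique term of least valuation. Let $E^+$ (resp.\ $E^-$) be the group of series $1+x$ such that $\xi(x)>0$ and all terms of $x$ have positive (resp.\ non-positive) total degree.

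\begin{lemma}\label{lemma factorization}
Let $g\in E^+$ be a polynomial, and let $c\in L^\times$ and $g^-\in E^-$. If $cu^\alpha g^-g$ is a $p$th power in $\mathcal H(\xi)$, then $\alpha\in p\zz^n$ and the power series $g^{1/p}$ converges at $\xi$.
\end{lemma}

\begin{proof}
Given $x$ with $\xi(x)>0$, write $x=x^++x^-$ according to total degree. Dividing $1+x$ by $(1+x^+)(1+x^-)$ at least doubles the valuation of $x$. Iterating, we see that the principal units form the direct product $E^+\times E^-$. Now write a $p$th root as $c'u^{\alpha'}h^-h^+$ with $h^\pm\in E^\pm$. Then $\alpha=p\alpha'$ and $(h^+)^p=g$. Comparing homogeneous components in increasing degree shows that $h^+$ is the binomial expansion of $g^{1/p}$.
\end{proof}

Let $P$ be a cluster at $\eta$. Choose $i\in P$ and a basis $B\ni i$, and use the affine coordinates $u_b=\ell_b/\ell_i$ for $b\in B\sm\{i\}$. For $j\in P$, write $\ell_j/\ell_i$ as a constant times $1+\lambda_j$, where $\lambda_j$ is a linear form in the $u_b$. Then $\lambda_i=0$ and $\eta(\lambda_j-\lambda_{j'})=\delta_\eta(j,j')$. Put
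\[
g_P=\prod_{j\in P}(1+\lambda_j)^{m_j}.
\]
We call $P$ \emph{split} if it is balanced and $g_P$ is a $p$th power in $\mathcal H(\eta)$. This does not depend on $i$ or $B$.

The point $\eta$ is the Gauss point of the polydisc
\[
D_i(\eta)=\{z: v((\ell_j/\ell_i)(z))\geq\eta_j-\eta_i\text{ for all }j\in\BB\}.
\]
Apply Lemma \ref{lemma factorization} to a slightly larger polydisc with generic radii. We find that a balanced cluster $P$ is split if and only if $g_P^{1/p}$ converges on $D_i(\eta)$.

\begin{prop}\label{prop split marking}
The non-split clusters form a marking. Its support $R_f$ is the set of non-split points of $\Sigma$, and we have $\Sigma^*\subseteq R_f\subseteq\Sigma^*_\rho$.
\end{prop}

\begin{proof}
Condition (M1) holds because being a $p$th power is an open condition. Condition (M2) holds because $\xi\succeq_i\eta$ implies $D_i(\xi)\supseteq D_i(\eta)$.

If all clusters at $\eta$ are split, then clearly $\eta$ is split. Conversely, let $\eta$ be split and let $P\ni i$ be a cluster. Slightly lower the weights of the $u_b$ to reach a generic point $\xi$. It is split, and $P$ is still a cluster there. For $j\notin P$, the function $\ell_j/\ell_i$ is a constant times some $u_b$ times an element of $E^-$. Lemma \ref{lemma factorization}, applied to $f/\ell_i^{\deg f}$, shows that $P$ is balanced and that $g_P^{1/p}$ converges on $D_i(\xi)\supseteq D_i(\eta)$.

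The first inclusion is immediate. For the second, a balanced $\rho$-cluster contributes to $g_P$ a $p$th power times a factor $1+x$ with $\eta(x)>\rho$, and this factor has a $p$th root on $D_i(\eta)$.
\end{proof}

In the wild case a $\rho$-heavy cluster may be split, because of cancellation among the $\lambda_j$. The following lemma limits how this can happen.

\begin{lemma}\label{lemma cancellation}
Assume that $\rho>0$, and let $P$ be a cluster at $\eta$.
\begin{enumerate}[(a)]
\item If $P$ is $\eps$-heavy for some $\eps<\eps_0:=v(p)/\deg f$, then $P$ is not split.
\item Suppose that $P$ is split and $\rho$-heavy. Let $C$ be the union of its unbalanced $\rho$-clusters, choose $i$ in $C$, and put $s_0=\min_{j\in C}\eta(\lambda_j)$. Then $0<s_0\leq\rho$ and $\eta\big(\sum_{j\in C}m_j\lambda_j\big)>s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $P$ is balanced and that $i$ lies in an unbalanced $\eps$-cluster $Q$. Let $\xi$ be obtained by lowering the weight of every $u_b$ by $\eps$. Then $\xi(g_P)\leq0$, and the initial form of $g_P$ at $\xi$ has degree $d=m(P\sm Q)$, which is prime to $p$. So $g_P$ has a term of degree $d$ whose valuation at $\eta$ is at most $d\eps<v(p)$. In the $p$th power of a power series of valuation $0$, however, all terms of degree prime to $p$ have valuation at least $v(p)$.

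(b) The set $C$ is balanced, so it contains at least two $\rho$-clusters, and thus $s_0\leq\rho$. The factors of $g_P$ coming from $P\sm C$ have a $p$th root on $D_i(\eta)$, so $g=\prod_{j\in C}(1+\lambda_j)^{m_j}$ has one too. The terms of $g$ of degree at least two have valuation at least $2s_0$. Suppose that a linear term has valuation $s_0$, and set the other variables to zero. Then $T=g-1$ identifies the resulting disc with $\{v(T)\geq s_0\}$. This is impossible, since $(1+T)^{1/p}$ diverges there.
\end{proof}

\subsection{The Betti numbers}

\begin{thm}\label{thm betti}
We have $H^q(Y^{\an},\qq)=0$ for $0<q<n$, and $b_n=(p-1)\dim Z/Z(R_f)$. In particular,
\[
(p-1)\beta_\rho\leq b_n\leq(p-1)\beta_0 .
\]
\end{thm}

\begin{proof}
Fix $\eta\in\Sigma$ and affine coordinates $u_b$ as above, and put $r_b=|u_b|_\eta$ and $V=\trop^{-1}(\eta)$. For $z\in V$ and $t\in[0,1]$, define $z_t$ by
\[
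|h|_{z_t}=\max_\alpha|(\partial^{[\alpha]}h)(z)|\,(tr)^\alpha ,
\]
where the $\partial^{[\alpha]}$ are the divided derivatives. This is Berkovich's homotopy \cite[\S6.1]{Be1}. It is a strong deformation retraction of $V$ onto $\eta$, and $(z_{t'})_t=z_t$ for $t'\leq t$.

We claim that $z$ is split whenever $z_t$ is. By openness we may assume that $0<t<1$. Then $z_t$ is the image of the Gauss point of a polydisc over $L=\mathcal H(z)$ centered at $z$. In coordinates centered at $z$, we have $f/\ell_i^{\deg f}=cg$, where $c\in L$ is the value at $z$ and $|g-1|<1$. By openness, $cg$ is a $p$th power at a nearby generic point $\xi$. By Lemma \ref{lemma factorization}, so is $g$, and hence so is $c$. As $L$ is algebraically closed in $\mathcal H(\xi)$, the claim follows.

Each path $t\mapsto z_t$ is thus split on an initial interval and non-split afterwards. It therefore lifts uniquely from any point above $z$. The lifted homotopy is continuous: at split points this is covering theory, and at non-split points it holds because $\phi$ is proper with one-point fibers. So $\phi^{-1}(V)$ deformation retracts onto $\phi^{-1}(\eta)$.

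Write $\phi_*\qq=\qq\oplus\mathcal F$. The sheaf $\mathcal F$ vanishes away from the split points, and $\proj^{n,\an}$ is contractible. Put $S=\Sigma\sm R_f$. For $q>0$, proper base change along $\trop$ gives
\[
H^q(Y^{\an},\qq)=H^q_c(U^{\an},\mathcal F)=H^q_c(S,\mathcal F).
\]
On $S$ we have $\mathcal F=\mathcal L\otimes\qq$, where $\mathcal L=\phi_*\zz_{(p)}/\zz_{(p)}$. This is a local system of rank one over the discrete valuation ring $\zz_{(p)}[\zeta_p]$, and its reduction modulo $1-\zeta_p$ is the constant sheaf $\ff_p$.

The domain of convergence of a power series is convex in the weights, so $S$ meets each cell in a relatively open convex set. Hence $H^*_c(S,\mathcal L)$ is finitely generated. By Corollary \ref{cor complement} and Nakayama's lemma, it is concentrated in degree $n$ and is free of rank $\dim Z/Z(R_f)$. The inequalities follow from Proposition \ref{prop split marking}.
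\end{proof}

\section{Differential forms in the wild case}\label{sec forms}

Throughout this section we assume that $\rho>0$. Write $F=\bar K(\proj^n)$ and $H_c=H^0(\proj^n,\Omega^n(d_c))$, so that $p_g=\sum_c\dim H_c$. For linear coordinates $x_0,\dots,x_n$, put $\omega_x=\bigwedge_{a\geq1}\dlog(x_a/x_0)$. We write $\omega_B$ when the coordinates are the $\ell_b$ for $b\in B$.

A \emph{rational monomial point} $z$ is a monomial valuation with rational weights in some coordinates $x$ over $\bar K$. It defines a norm on $\Omega^n_{F/\bar K}$ by $\|h\omega_x\|_z=|h|_z$. Over a finite extension of $K$, the point $z$ corresponds to a smooth model of $\proj^n$, and the forms of norm at most $1$ are those which are regular at the generic point of its special fiber. For $z\in\Sigma$ we have $\|\omega_B\|_z\leq1$, with equality exactly when $B$ is a basis at $z$. For $g\in\bar K(Y)$, let $|g|_z$ be the maximum of $|g|$ over the points above $z$.

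\subsection{A bounded trace}

\begin{prop}\label{prop trace}
Fix $B$, a finite set $\mathcal Z$ of rational monomial points, and a finite set $\mathcal G\subset\bar K(Y)^\times$. There is an $F$-linear map $\Psi:\bar K(Y)\to\Omega^n_{F/\bar K}$ such that $\Psi(1)=\omega_B$, such that $\Psi(y_c)\in H_c$ for all $c$, and such that $\|\Psi(g)\|_z\leq|g|_z$ for all $z\in\mathcal Z$ and $g\in\mathcal G$.
\end{prop}

Here $\Psi(y_c)$ stands for $\ell_1^{d_c}\Psi(y_c/\ell_1^{d_c})$.

\begin{proof}
Enlarge $K$ so that all the data are defined over $K$, the weights of the points $z$ lie in $v(K^\times)$, and each $|g|_z$ lies in $|K^\times|$. Let $\pi$ be a uniformizer, and let $x_0,\dots,x_n$ be the forms indexed by $B$. For a large integer $M$, put $t_a=\pi^Mx_a/x_{a+1}$, with indices modulo $n+1$. Consider
\[
A=\OO_K[t_0,\dots,t_n]/(t_0\cdots t_n-\pi^{(n+1)M})\ \subset\ A_1=\OO_K[s_0,\dots,s_n]/(s_0\cdots s_n-\pi),
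\]
where $t_a=s_a^{(n+1)M}$. The ring $A_1$ is regular and finite over $A$, and the monomial grading makes $A$ a direct summand of it. The relative dualizing module of the hypersurface $A$ over $\OO_K$ is generated by $\omega_B$.

Let $z_a$ be the monomial point giving weight $Mv(\pi)$ to $x_a$ and weight $0$ to the other coordinates. For large $M$, the ring $A$ lies in the valuation ring of each $z\in\mathcal Z\cup\{z_0,\dots,z_n\}$. Take the closure of the generic point in the product over $\OO_K$ of $\Spec A$ with the smooth models attached to these points. This gives a proper birational map $b:\mathcal X\to\Spec A$ such that each of these valuation rings is the local ring of a point at which $\mathcal X$ is smooth over $\OO_K$. Let $\kappa:\mathcal Y\to\mathcal X$ be the normalization in a compositum of $K(Y)$ and the fraction field of $A_1$.

We now apply \cite[Theorem 1.2]{Bh}: if $A_1$ is a regular noetherian ring and $\mathcal Y\to\Spec A_1$ is proper and surjective, then $A_1\to R\Gamma(\mathcal Y,\OO_{\mathcal Y})$ splits in the derived category of $A_1$. Composing a splitting with $A_1\to A$ gives a map $R\Gamma(\mathcal Y,\OO_{\mathcal Y})\to A$. At the generic point it is a linear map $\psi$ of function fields with $\psi(1)=1$.

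By Grothendieck duality, this map corresponds to a map $\kappa_*\OO_{\mathcal Y}\to b^!A$. On the smooth locus of $\mathcal X$, the target is $\omega_B^{-1}\Omega^n_{\mathcal X/\OO_K}$. At each of our points, therefore, $|g|_z\leq1$ implies $\|\psi(g)\omega_B\|_z\leq1$. Scaling by elements of $K$, we get $\|\psi(g)\omega_B\|_z\leq|g|_z$ for $z\in\mathcal Z$ and $g\in\mathcal G$. At the points $z_a$ the same bound holds for all $g$ up to a factor $|\pi|^{-1}$.

Since $y_c/x_0^{d_c}$ is integral over $A[1/\pi]$, the element $q_c=\psi(y_c)$ is a homogeneous Laurent polynomial of degree $d_c$ in the $x_a$. Moreover, each $x_a$ divides $y_c^p$. The bound at $z_a$ thus shows that the coefficient of $x^\alpha$ in $q_c$ has valuation at least
\[
Mv(\pi)(1/p-\alpha_a)-c_2
\]
for every $a$, where $c_2$ is independent of $M$ and $\alpha$. If $\alpha_a$ is the least exponent, all exponents have absolute value at most $d_c+n|\alpha_a|$. Consequently, the sum of the terms of $q_c$ having a non-positive exponent tends to zero at each $z\in\mathcal Z$ as $M\to\infty$.

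Delete these terms to obtain a polynomial $q_c'$ divisible by $x_0\cdots x_n$. Define $\Psi$ by $\Psi(1)=\omega_B$ and $\Psi(y_c)=q'_c\omega_B\in H_c$. For large $M$, the finitely many required inequalities still hold.
\end{proof}

\subsection{The upper bound and the case of equality}

By Lemma \ref{lemma cycles}(a), we may write any $\theta\in Z$ as $\sum_B n_B[A_B]$ with $n_B\in\zz$. Fix such an expression and put $\omega_\theta=\sum_Bn_B\omega_B$. By linearity, Proposition \ref{prop trace} holds with $\omega_\theta$ in place of $\omega_B$.

Let $z$ be a rational point of an $n$-cell $\sigma$, and orient $\sigma$ by a basis $B_\sigma$. If $i$ and $j$ lie in the same cluster, then $\dlog(\ell_i/\ell_j)$ reduces to zero at $z$. Hence $\omega_\theta/\omega_{B_\sigma}$ reduces at $z$ to the coefficient $\theta(\sigma)\in\ff_p\subset k$.

\begin{prop}\label{prop bound}
\leavevmode
\begin{enumerate}[(a)]
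\item We have $\beta_0\leq\dim H_c$ for every $c$, and hence $(p-1)\beta_0\leq p_g$.
\item Suppose that $(p-1)\beta_0=p_g$, and let $\theta_0\in Z(\Sigma^*)$. There is $\gamma<1$ such that
\[
\|\omega_{\theta_0}\|_z\leq\max\big(\gamma,\ |y/h-1|_z^{p-1}\big)
\]
for every rational monomial point $z$ and every homogeneous rational function $h$ of degree $d_1$ with $|y/h|_z=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For part (a), take $\theta_0=0$. Since $\beta_0=\dim Z/Z(\Sigma^*)$, there are $n$-cells $\sigma_b\subset\Sigma^\circ$ and cycles $\theta_a$, for $1\leq a,b\leq\beta_0$, such that $\theta_a(\sigma_b)=\iota_{ab}$. Here $\iota_{ab}$ is $1$ if $a=b$ and $0$ otherwise. This equation also holds for $a=0$. Choose rational points $z_b\in\sigma_b$, and put $\omega_b=\omega_{B_{\sigma_b}}$.

The clusters at $z_b$ are balanced, so there is a scalar multiple $h_{bc}$ of a monomial with $|(y_c/h_{bc})^p-1|_{z_b}<1$. As $k$ has characteristic $p$, we get $|y_c/h_{bc}-1|_{z_b}<1$. Let $\gamma<1$ bound these numbers, as well as the numbers $\|\omega_{\theta_a}-\iota_{ab}\omega_b\|_{z_b}$ for $a\geq0$.

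Take maps $\Psi_a$ with $\Psi_a(1)=\omega_{\theta_a}$ from Proposition \ref{prop trace}, for sets $\mathcal Z$ and $\mathcal G$ containing all the $z_b$ and all the $y_c/h_{bc}-1$. Then
\begin{equation}\label{eq dual basis}
\|\Psi_a(y_c)/h_{bc}-\iota_{ab}\omega_b\|_{z_b}\leq\gamma .
\end{equation}
For $\omega=\sum_{a\geq1}e_a\Psi_a(y_c)$ with $e_a\in\bar K$, it follows that $\max_b\|\omega/h_{bc}\|_{z_b}=\max_a|e_a|$. The forms $\Psi_a(y_c)$ with $a\geq1$ are therefore independent in $H_c$, which proves (a).

Under the hypothesis of (b), they form a basis of $H_c$ for every $c$. By \eqref{eq dual basis} with $a=0$, the coefficients of $\Psi_0(y_c)$ in this basis have absolute value at most $\gamma$. By $F$-linearity, the same relation holds with $(y/h)^c$ in place of $y_c$.

The number $\gamma$ was chosen before the $\Psi_a$. Given $z$ and $h$, we may thus also require that $z\in\mathcal Z$, and that $\mathcal G$ contain $(y/h-1)^{p-1}$ and all the $(y/h)^c$. Then $\|\Psi_0((y/h)^c)\|_z\leq\gamma$ for $1\leq c\leq p-1$. Expanding $\Psi_0((y/h-1)^{p-1})$ by the binomial theorem proves (b).
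\end{proof}

\begin{prop}\label{prop three clusters}
Suppose that $(p-1)\beta_0=p_g$. If the unbalanced clusters at a point $\eta\in\Sigma$ all lie in a flat $Q$ of rank two, then there are at most two of them.
\end{prop}

\begin{proof}
Suppose that there are at least three, and choose $i$ and $i'$ in two of them. We first produce a cycle supported in $\Sigma^*$ which passes through a wall with the same property.

Take $\eps>0$ so small that the closed $\eps$-clusters at $\eta$ are the clusters, and that no cell of $\Sigma^\circ$ is contained in $\Sigma^*_\eps$. Then $Z(\Sigma^*_\eps)=Z(\Sigma^*)$. Consider the points $\xi\in\Sigma$ with the following properties: $\xi\geq\eta$, with equality on $Q$; $\delta_\xi(i,i')=0$; and $P\sm Q$ is balanced for every closed $\eps$-cluster $P$ at $\xi$. They form a closed set containing $\eta$, which is bounded by Lemma \ref{lemma clusters}(c). Let $\xi$ maximize $\sum_j\xi_j$ on it.

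For $j\in Q$, the initial form of $\ell_j$ is the same combination of those of $\ell_i$ and $\ell_{i'}$ at $\xi$ as at $\eta$. So $Q$ lies in the flat $Q'$ spanned by $i,i'$ at $\xi$, and the clusters at $\xi$ and at $\eta$ induce the same partition of $Q$. Since $m(P)\equiv m(P\cap Q)\pmod p$ for every cluster $P$ at $\xi$, there are at least three unbalanced clusters at $\xi$. They all lie in $Q'$, and they include those of $i$ and $i'$.

Every cluster $G$ outside $Q'$ is $\eps$-heavy, for otherwise $\xi+s\one_G$ would contradict the maximality, by Lemma \ref{lemma clusters}(d). Choose a basis $B\ni i,i'$ at $\xi$. Proposition \ref{prop extension} gives $\theta\in Z(\Sigma^*_\eps)=Z(\Sigma^*)$ which agrees with $[A_B]$ near $\xi$. Lowering the weights on $B\sm\{i,i'\}$ by small distinct amounts, we reach a wall whose rank two component is $Q'$ and whose other clusters are balanced. Fix a rational point $z$ of this wall near $\xi$.

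Scale the forms so that $u=\ell_{i'}/\ell_i$ and the remaining coordinates $t_b=\ell_b/\ell_i$ have absolute value $1$ at $z$. The clusters in $Q'$ correspond to points $u_j\in\proj^1(k)$. Each $\omega_{B'}$ reduces at $z$ either to zero or to $\pm\dlog\frac{u-u_j}{u-u_{j'}}\wedge\bigwedge_b\dlog t_b$. Its residues at the $u_j$ are the coefficients in $[A_{B'}]$ of the suitably oriented cells adjacent to the wall. A logarithmic form on $\proj^1$ is determined by its residues, so $|\omega_\theta/\omega_B-1|_z<1$.

Up to a $p$th power, $f/\ell_i^{\deg f}$ reduces at $z$ to a function $\varphi(u)$ such that $\dlog\varphi$ has at least three poles, among them $0$ and $\infty$. Hence $\dlog\varphi$ vanishes at some $\bar a\in k^\times$. After dividing $\varphi$ by a $p$th power, we may assume that $\varphi\equiv1\pmod{(u-\bar a)^e}$, where $e=2$ if $p$ is odd and $e=3$ if $p=2$. Lifting, we find $h$ with
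\[
f/h^p=1+(u-a)^e\chi(u)+x .
\]
Here $a$ lifts $\bar a$, the rational function $\chi$ is bounded by $1$ on the residue disc of $a$, and $|x|_z<1$.

For $r\in|\bar K^\times|$ with $r<1$, let $z_r$ be the monomial point with $|u-a|=r$ and $|t_b|=1$. It tends to $z$ as $r\to1$. For $r$ near $1$, we thus have $\|\omega_\theta\|_{z_r}=\|\omega_B\|_{z_r}=r$, and
\[
|y/h-1|^p_{z_r}\leq\max(|p|,|f/h^p-1|_{z_r})\leq r^e .
\]
Proposition \ref{prop bound}(b) now gives $r\leq\max(\gamma,r^{e(p-1)/p})$. This is false for $\gamma<r<1$, because $e(p-1)>p$.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

It remains to show that cancellation cannot conceal a failure of property (ii). The idea is to move towards a cluster which is heavy but split, until it breaks into smaller heavy clusters.

\begin{prop}\label{prop descent}
Assume that $\rho>0$ and $(p-1)\beta_0=p_g$. If the $\rho$-heavy clusters span at some point of $\Sigma^\circ$, then the non-split clusters span at some point of $\Sigma^\circ$.
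\end{prop}

\begin{proof}
Suppose not. Let $\DD$ be a family of nonempty subsets of $\BB$, closed under passing to nonempty subsets. The non-split clusters, together with the $\rho$-heavy clusters belonging to $\DD$, form a marking. Choose $\DD$ minimal such that these clusters span at some $\eta\in\Sigma^\circ$. Then $\DD$ is nonempty; let $P$ be a maximal member. From now on, ``marked'' refers to the family $\DD\sm\{P\}$, so that
\begin{equation}\label{eq minimality}
\text{the marked clusters span at no point of }\Sigma^\circ .
\end{equation}
At $\eta$, the set $P$ is a split $\rho$-heavy cluster, and it spans together with the marked clusters.

\smallskip
\textbf{Step 1: choice of a direction.} Let $C$, $i$ and $s_0$ be as in Lemma \ref{lemma cancellation}(b). We use a basis $\{i,b_1,\dots,b_n\}$ in which the $b_a$ lie in marked clusters, and we normalize all points so that their $i$th coordinate is $0$. After renumbering, there is $j_0\in C$ such that the $u_{b_n}$-term of $\lambda_{j_0}$ has valuation $s_0$. For $j\in C$, write
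\[
\lambda_j=a_j\lambda_{j_0}+\lambda_j',
\]
where $\lambda'_j$ does not involve $u_{b_n}$. Then $v(a_j)\geq0$ and $\eta(\lambda'_j)\geq s_0$, while $a_i=0$ and $a_{j_0}=1$. Since $C$ is balanced, Lemma \ref{lemma cancellation}(b) gives
\begin{equation}\label{eq moments}
\sum_{j\in C}m_j=\sum_{j\in C}m_j\bar a_j=0\quad\text{in }k .
\end{equation}

Let $\ell$ be the linear form $\lambda_{j_0}\ell_i$. Lower the weight of $b_n$ by a small $s_1\in(0,s_0)$ to obtain $\eta'\in\Sigma^\circ$. Then $\eta'(\ell)=s_0-s_1$ and $\eta'(\lambda'_j)\geq s_0$. Choose $\eps\in(0,\eps_0)$ so small that the $\rho$-clusters at $\eta$ are $(\rho+\eps)$-clusters, and that the closed $\eps$-clusters at $\eta'$ are its clusters.

Let $A$ be the set of $\xi\in\Sigma$ with the following three properties.
\begin{enumerate}[(1)]
\item We have $\xi(\ell)\geq0$ and $\eta'-s\leq\xi\leq\eta'$, where $s=\eta'(\ell)-\xi(\ell)$.
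\item For each closed $\eps$-cluster $Q$ at $\xi$, the set $Q\sm C$ is balanced.
\item The valuation $\xi$ is monomial in coordinates $\ell_i,\ell,\ell_{b'_1},\dots,\ell_{b'_{n-1}}$, for some indices $b'_a$ lying in marked clusters at $\xi$.
\end{enumerate}
We have $\eta'\in A$, by Lemma \ref{lemma clusters}(d) and (M2). The set $A$ is compact. Indeed, property (3) is closed by (M1), since each $b'_a$ may be replaced by any element of its cluster.

For $\xi\in A$, property (1) gives $\dist(\xi,\eta)\leq s_0\leq\rho$. Each $\rho$-cluster at $\eta$ therefore lies within one $\eps$-cluster at $\xi$. It also gives $\xi(\lambda'_j)\geq s_1>0$ for $j\in C$. Let $\xi\in A$ minimize $\xi(\ell)$.

\smallskip
\textbf{Step 2: we have $\xi(\ell)=0$.} Suppose that $\xi(\ell)>0$. Then $C$ lies in the cluster $P'$ of $i$ at $\xi$, and $P'\subseteq P$. For each $\eps$-cluster $Q\subseteq P'$, the set $Q\sm C$ is a union of balanced $\rho$-clusters at $\eta$, so it is balanced.

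By Lemma \ref{lemma cancellation}(a), all $\eps$-heavy clusters are marked. Choose the $b'_a$ in (3) so that as many as possible lie in $\eps$-heavy clusters, and call the others \emph{light}. Let $G$ be the flat spanned by $i$ and the light $b'_a$. It contains no $\eps$-heavy cluster other than possibly $P'$, since an element of such a cluster could be exchanged for a light $b'_a$.

Let $\xi'$ be obtained by lowering the weights of $\ell$ and of the non-light $\ell_{b'_a}$ by a small $s'>0$. If $V$ is the span of the remaining coordinates, then on linear forms
\[
\xi'(x)=\min\big(\xi(x),\ \xi(x\bmod V)-s'\big).
\]
This description does not depend on how the coordinates in $V$ are completed to monomial coordinates. Completing them to a basis at $\xi$, we see that $\xi'$ is the point $\xi-s'\one_{\BB\sm G}$ of $\Sigma$.

Property (1) clearly holds for $\xi'$. Property (2) holds by Lemma \ref{lemma clusters}(d), because $Q\sm C$ is balanced for every $\eps$-cluster $Q\subseteq G$ at $\xi$. The clusters of the light $b'_a$ stay marked by (M2). For the other $b'_a$, fix $\eps'\in(\eps,\eps_0)$. When $s'$ is small, an unbalanced $\eps$-cluster at $\xi$ lies within one cluster at $\xi'$ and is a union of $\eps'$-clusters there. So the clusters of these $b'_a$ are $\eps'$-heavy, and hence marked. Thus $\xi'\in A$, although $\xi'(\ell)<\xi(\ell)$. This is a contradiction.

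\smallskip
\textbf{Step 3: conclusion.} For $j\in C$, the initial form of $\ell_j$ at $\xi$ is now proportional to $\bar\ell_i+\bar a_j\bar\ell$. Moreover $\xi_j=\eta_j$, so $\xi\succeq_j\eta$. The cluster of $j$ at $\xi$ is therefore contained in $P$, and it is a proper subset because it cannot contain both $i$ and $j_0$. It contains the $\rho$-cluster of $j$ at $\eta$, which is unbalanced and is a union of $\rho$-clusters at $\xi$. So it is $\rho$-heavy and belongs to $\DD\sm\{P\}$, and hence it is marked.

It follows that $\{i,j_0,b'_1,\dots,b'_{n-1}\}$ is a basis at $\xi$ whose elements lie in marked clusters. By \eqref{eq minimality}, some cluster at $\xi$ is unbalanced. By (2), every cluster $Q$ satisfies $m(Q)\equiv m(Q\cap C)\pmod p$. The unbalanced clusters thus lie in the flat spanned by $i$ and $j_0$, and they correspond to distinct values of $\bar a_j$. The equations \eqref{eq moments} show that there cannot be exactly one or two of them. This contradicts Proposition \ref{prop three clusters}.
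\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
In the tame case, property (ii) is automatic and Theorem \ref{thm betti} gives $b_n=(p-1)\beta_0$, so the three conditions coincide. In the wild case, Theorem \ref{thm betti} and Proposition \ref{prop bound}(a) give
\begin{equation}\label{eq chain}
(p-1)\beta_\rho\leq b_n\leq(p-1)\beta_0\leq p_g .
\end{equation}
So (b) implies (a), and (c) implies (b) by Proposition \ref{prop separation}.

Now assume (a). Then \eqref{eq chain} gives property (i), and Theorem \ref{thm betti} gives $Z(R_f)=Z(\Sigma^*)$. By Proposition \ref{prop extension}, the non-split clusters span at no point of $\Sigma^\circ$. By Proposition \ref{prop descent}, neither do the $\rho$-heavy clusters. This is property (ii).
\end{proof}

\section{Arrangements clustered in pairs}\label{sec pairs}

We conclude by proving Theorem \ref{thm pairs}.

\subsection{Separated pairs}

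Assume that the arrangement is clustered in $\rho$-separated pairs $\{i_a,j_a\}$, $0\leq a\leq h$, and put $\Lambda_a=\{\eta\in\Sigma:\delta_\eta(i_a,j_a)=0\}$. This set is the union of the apartments whose bases contain the $a$th pair.

\begin{lemma}\label{lemma union}
We have $\Sigma^*=\bigcup_a\Lambda_a$, and $\beta_0=\binom hn$.
\end{lemma}

\begin{proof}
Clearly $\Sigma^*\subseteq\bigcup_a\Lambda_a$. If the inclusion is strict, then some $\Lambda_a$ contains an $n$-cell of $\Sigma^\circ$. Form a graph on the $n+1$ clusters of this cell, with an edge for each pair whose members lie in different clusters. The clusters are balanced, so no vertex has degree one. There is thus a cycle, of some length $r\geq2$.

Each of the other $n+1-r$ clusters has at least two elements. By Hall's theorem, they have representatives lying in distinct pairs. Complete these representatives to a basis, and raise their weights until they become singleton clusters. The elements of the $r$ clusters on the cycle keep their initial terms. We reach a point lying in $n+1$ of the $\Lambda_a$, contrary to the hypothesis.

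Next consider an intersection of at most $n$ of the $\Lambda_a$. Choose a set $J\subset\BB$ of $n$ elements containing the corresponding $i_a$, and let $z$ be the common zero of the $\ell_j$ for $j\in J$. The flow \eqref{eq flow} preserves the intersection, by Lemma \ref{lemma clusters}(b). For any $c$, it carries each compact subset into
\[
\{\eta:\eta_j=\nu_j\text{ for }j\notin J,\ \eta_j\geq c\text{ for }j\in J\}.
\]
For large $c$, this convex set lies in $\Sigma$ and in the intersection. The intersection is therefore a nonempty contractible subcomplex. By the nerve theorem, $\Sigma^*$ is homotopy equivalent to the $(n-1)$-skeleton of an $h$-simplex, which gives $\beta_0=\binom hn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pairs}(a)]
We have $d_c=h+1$ for all $c$, so property (i) follows from Lemma \ref{lemma union}. At a point of $\Sigma^\circ$, each $\rho$-heavy cluster contains at least two unbalanced $\rho$-clusters. Each of these has an element whose partner lies outside it. If there were $n+1$ heavy clusters, the point would thus lie in at least $n+1$ tubes. Hence (ii) holds, and Theorem \ref{thm main} applies.
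\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pairs}(b)]
Since $d_1+d_{p-1}=2n+2$, we have $p_g>0$. If $Y$ is potentially degenerate, then $\Sigma$ has a split point by Theorem \ref{thm betti}, and we may take this point to be rational. It has at least $n+1$ clusters, all balanced, so they are $n+1$ pairs with multiplicities adding up to $p$. Each pair is a $\rho$-cluster. This is clear in the tame case, and in the wild case the conclusion of Lemma \ref{lemma cancellation}(b) is impossible for a pair. Taking one suitably scaled form from each pair as coordinates gives \eqref{eq normal form}.

Conversely, suppose that $Y$ is given by \eqref{eq normal form}. A point $\eta\in\Sigma$ lies outside the $a$th tube whenever $a$ minimizes $\eta(x_a)$. The arrangement is therefore clustered in $\rho$-separated pairs, and (a) applies.
\end{proof}

\subsection{A degenerate surface without a pairing}

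\begin{proof}[Proof of Theorem \ref{thm pairs}(c)]
Let $p=n=2$, and let $k$ have characteristic $2$. Take four lines $\ell_1,\dots,\ell_4$ in general position. Let $\ell_5=\ell_6$ be a general line through $\ell_1\cap\ell_2$, and let $\ell_7=\ell_8$ be a general line through $\ell_1\cap\ell_3$. Consider the three monomial points with weights $(2w,w,0)$, for $w$ large, in the coordinates
\[
(\ell_5,\ell_1,\ell_3),\qquad(\ell_7,\ell_1,\ell_2),\qquad(\ell_5,\ell_7,\ell_4).
\]
Computed by the formula in Lemma \ref{lemma clusters}(a), their clusters and their $\rho$-clusters are, respectively,
\[
56\,|\,12\,|\,3478,\qquad 78\,|\,13\,|\,2456,\qquad 56\,|\,78\,|\,1234 .
\]
This remains true after a sufficiently small perturbation which puts the eight lines in general position.

We obtain three $2$-cells, none of which is contained in $\Sigma^*_\rho$. Each of the three apartments above contains its own cell and neither of the other two. So $\beta_\rho\geq3=p_g$, and $Y$ is potentially degenerate by \eqref{eq chain}.

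If the arrangement were clustered in $\rho$-separated pairs, Lemma \ref{lemma union} would show that every cluster at a point of $\Sigma^\circ$ is a union of pairs. The partner of $1$ would then be both $2$ and $3$.
\end{proof}

\end{document}
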